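\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EN}{\mathbb{E}^{(N)}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Short proofs of the limit theorems for a two-type Bellman--Harris
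process with many ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a critical two-type Bellman--Harris process in which the
life-length tail is $o(t^{-2})$ for the first type and varies regularly with
index $-\beta$, $\beta\in(0,1]$, for the second. Vatutin, Iksanov and Topchii
found the limit laws, as $N,t\to\infty$, of the population descending from $N$
particles of the second type. We give short proofs of all their limit theorems.
The intermediate stages follow from one comparison of upper and lower limits,
and the final stages from two elementary inequalities and Fatou's lemma. Apart
from textbook facts, the only result used without proof is the scalar strong
renewal theorem.
\end{abstract}

\section{Introduction}

This note returns to the paper \cite{VIT} of Vatutin, Iksanov and Topchii (see
also \cite{TVI}), which describes how a two-type critical Bellman--Harris
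process $\mathbf{Z}(t)=(Z_1(t),Z_2(t))$ with a large initial population passes
through early, intermediate and final stages of evolution. That description
consists of six theorems and a corollary. Our purpose is to obtain all of them
by a simpler argument. We begin with the model and the notation.

A particle of type $i\in\{1,2\}$ lives for a random time with distribution
$G_i$, where $G_i(0)<1$. It is then replaced by offspring with generating
function $f_i(s_1,s_2)$. All life-lengths and offspring vectors are
independent, and the paths of $\mathbf{Z}$ are right-continuous. Put
\[
m_{ij}:=\partial_jf_i(1,1),\qquad b^i_{jk}:=\partial_j\partial_kf_i(1,1).
\]
The matrix $\bM=(m_{ij})$ is assumed irreducible and aperiodic with Perron
root $1$. Its positive left and right eigenvectors $\bv$ and $\bu$ are
normalized by $\bv\bu=v_1+v_2=1$. Thus
\begin{equation}\label{crit}
m_{11},m_{22}<1,\qquad m_{11}+m_{22}>0,\qquad
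\frac{u_1}{u_2}=\frac{m_{12}}{1-m_{11}}=\frac{1-m_{22}}{m_{21}} .
\end{equation}
All vectors except $\bv$ are columns, although we write them in a line.
Inequalities and limits are understood entrywise, and $\|\cdot\|$ is the sum of
the absolute values of the entries. Let $\bN(\bx)$ be the vector with
components $\frac12\sum_{j,k}b^i_{jk}x_jx_k$. We assume that
$B:=\bv\bN(\bu)<\infty$, so that all $b^i_{jk}$ are finite. Write
$\Gb_i:=1-G_i$. The following hypothesis is in force throughout.

\medskip\noindent\textbf{Hypothesis A.} \textit{We have $\Gb_1(t)=o(t^{-2})$,
and $\Gb_2$ varies regularly with index $-\beta$, $\beta\in(0,1]$. If
$\beta\le1/2$, then also $G_2(t+1)-G_2(t)=O(\Gb_2(t)/t)$.}
\medskip

In \cite{VIT} the last bound is required for increments of every length. Set
\[
\mu_i(t):=\int_0^t\Gb_i(w)\dd w,\qquad \mu_i:=\mu_i(\infty),\qquad
R(t):=\frac{t}{\mu_2(t)},
\]
\[
\rho(t):=\frac1{1+\mu_2(t)},\qquad J(t):=\int_0^t\rho^2(w)\dd w .
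\]
The functions $\mu_2(t)$ and $R(t)$ vary regularly with indices $1-\beta$ and
$\beta$. The stages of evolution are called early, intermediate or final
according as $R(t)/N$ tends to zero, to a positive number or to infinity.

For $\ba\in[0,1]^2$ let $\bQ(t;\ba)$ be the vector with components
\[
Q_i(t;\ba):=1-\mathbb{E}_i\big[(1-a_1)^{Z_1(t)}(1-a_2)^{Z_2(t)}\big],
\]
where $\mathbb{E}_i$ refers to one ancestor of type $i$. (The argument used in
\cite{VIT} is $\mathbf{s}=\mathbf{1}-\ba$.) Conditioning on the life of the
ancestor gives
\begin{equation}\label{basic}
Q_i(t;\ba)=a_i\Gb_i(t)+\int_{[0,t]}h_i(\bQ(t-w;\ba))\,G_i(\dd w),
\end{equation}
where $h_i(\bx):=1-f_i(\mathbf{1}-\bx)$. Put $\bPhi(\bx):=\bM\bx-\bh(\bx)$.
Since $0\le\partial_j\Phi_i(\bx)\le C\|\bx\|$, the map $\bPhi$ is Lipschitz
and, like $\bh$, non-decreasing. Moreover,
\begin{equation}\label{phi}
\mathbf{0}\le\bPhi(\bx)\le C\|\bx\|^2\mathbf{1},\qquad
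\bPhi(\bx)=\bN(\bx)+o(\|\bx\|^2)\quad\text{as }\bx\to\mathbf{0}.
\end{equation}
The letter $C$ stands for constants which may change from line to line.

We write $\EN$ and $\mathbb{P}^{(N)}$ when $\mathbf{Z}(0)=(0,N)$. Limits are
taken along an arbitrary sequence of pairs with $N,t\to\infty$, and $\ba$ may
vary along it. The ancestors evolve independently, so
\begin{equation}\label{power}
NQ_2(t;\ba)\to c\quad\text{implies}\quad
\EN\big[(1-a_1)^{Z_1(t)}(1-a_2)^{Z_2(t)}\big]\to e^{-c}.
\end{equation}

The behavior of $\bQ(t;\ba)$ for fixed $\ba$ goes back to Vatutin \cite{V79},
and the present model with one ancestor was studied by Vatutin and Topchii
\cite{VT13}. The proofs in \cite{VIT}, which are the only ones known to us,
start from the asymptotics of renewal matrices found in \cite{VT13}. Each of
the two intermediate theorems is then proved in three steps: a contraction
argument solves the limit equation for small parameters, a second one gives
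convergence there, and analytic continuation reaches the remaining parameters.
The final stages need a ratio limit theorem and a weighted Tauberian argument
with a time-dependent $\ba$.

Two observations make these steps unnecessary. At the intermediate stages the
nonlinear term is monotone, so the upper and lower limits of the rescaled
$\bQ$ satisfy a pair of integral inequalities which force them to coincide.
This gives existence, uniqueness and convergence together, for all parameters
and for both theorems. At the final stages we keep $\ba$ fixed while time runs
over $[0,t]$. Then \eqref{basic} yields a pointwise lower bound and an
integrated upper bound, and the two have asymptotically the same integral.

Several ingredients are borrowed. Upper and lower limits with a moving argument
are the half-relaxed limits of Barles and Perthame \cite{BP}, and we compare
them by the usual singular Gronwall iteration \cite[Section 7.1]{H}. At the
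early stages we follow \cite{VIT} in comparing $\bQ$ with the first moments.
The lower bound for the final stages, and the idea of pairing it with an
integrated estimate, are also from \cite{VIT}. The monotonicity in time behind
that bound is due to Vatutin (see \cite[Lemma 18]{VIT}). The renewal
asymptotics we need are essentially those of \cite{VT13}. We derive them by the
standard decomposition into returns to one type, which is applied to a related
spatial model in \cite{RM}.

The theorems are stated in Section \ref{S2}, and Section \ref{S3} contains the
renewal estimates. Sections \ref{S4}, \ref{S5} and \ref{S6} deal with the
three stages and are independent of one another.

\section{Main results}\label{S2}

The statements are numbered as in the arXiv version of \cite{VIT}. Let
$\Gamma_1:=1$ and $\Gamma_\beta:=\sin(\pi\beta)/(\pi\beta(1-\beta))$ for
$\beta<1$. Put
\[
\bD:=\frac{\kappa}{1-m_{11}}
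\begin{pmatrix}1-m_{22}&m_{12}\\ m_{21}&1-m_{11}\end{pmatrix},\qquad
\frac1\kappa:=1+\frac{(1-m_{22})\mu_1}{(1-m_{11})\mu_2},
\]
with $\kappa=1$ when $\mu_2=\infty$.

\medskip\noindent\textbf{Remark.} In the definition of $\bD$ printed in
\cite{VIT} the two diagonal entries are interchanged. This is a misprint. When
$\mu_2=\infty$, Lemma 12 of that paper says that
$\mathbb{E}_2\mathbf{Z}(t)\to(0,D_{22})$, and the identity
$\mathbb{E}_2[u_1Z_1(t)+u_2Z_2(t)]=u_2$ then forces $D_{22}=1$.

\subsection{Early evolutionary stages}

\begin{theorem}\label{T1}
Let $R(t)/N\to0$ and $\mu_2(t)/N\to0$. If $\beta=1/2$, let also
$\mu_2(t)J(t)/N\to0$. Then, for $\lambda_1,\lambda_2>0$,
\[
\EN\exp\Big\{-\lambda_1\frac{\mu_2(t)Z_1(t)}N-\lambda_2\frac{Z_2(t)}N\Big\}
\to\exp\{-\mu_1\beta\Gamma_\beta D_{21}\lambda_1-D_{22}\lambda_2\}.
\]
\end{theorem}

\begin{corollary}\label{C2}
The condition $R(t)/N\to0$ alone implies that
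$\EN e^{-\lambda Z_2(t)/N}\to e^{-D_{22}\lambda}$ for $\lambda>0$.
\end{corollary}

\begin{theorem}\label{T3}
Let $\beta\le1/2$ and $\mu_2(t)/N\to1/r\in(0,\infty)$. If $\beta=1/2$, let
also $J(\infty)<\infty$. Then, for $s\in[0,1]$ and $\lambda>0$,
\[
\EN\big[s^{Z_1(t)}e^{-\lambda Z_2(t)/N}\big]\to
\exp\{-r\mu_1\beta\Gamma_\beta D_{21}(1-s)+rO_2(s)-D_{22}\lambda\},
\]
where
$\mathbf{O}(s):=\beta\Gamma_\beta\int_0^\infty\bD\bPhi(\bQ(w;(1-s,0)))\dd w$.
\end{theorem}

\begin{theorem}\label{T4}
Let $R(t)/N\to0$ and $\mu_2(t)/N\to\infty$. Then, for $\lambda>0$,
\[
\lim\EN\big[e^{-\lambda Z_2(t)/N};Z_1(t)=0\big]
=\lim\EN e^{-\lambda Z_2(t)/N}=e^{-D_{22}\lambda}.
\]
\end{theorem}

\subsection{Intermediate evolutionary stages}

By a solution of an integral equation we mean a Borel solution with
non-negative components.

\begin{theorem}\label{T5}
The equation
\begin{equation}\label{omega}
\bOm(\lambda)=\bD(0,\lambda)-\Gamma_\beta\int_0^1
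\frac{\bD\bN(\bOm(\lambda(1-y)^\beta))}{(1-y)^{2\beta}}\,\dd y^\beta,
\qquad\lambda>0,
\end{equation}
has exactly one solution. If $R(t)/N\to1/r\in(0,\infty)$, then
\[
\EN e^{-\lambda rZ_2(t)/N}\to e^{-r\Omega_2(\lambda)},\qquad\lambda>0.
\]
If in addition $\mu_2(t)/N\to\infty$, then
$\EN[e^{-\lambda rZ_2(t)/N};Z_1(t)=0]$ has the same limit.
\end{theorem}

\begin{theorem}\label{T6}
Let $\beta>1/2$. The equation
\begin{equation}\label{Heq}
\bH(\theta,\lambda)=\bD(\beta\Gamma_\beta,\lambda\theta^{1-\beta})
-\Gamma_\beta\theta^{2\beta-1}\int_0^1
\frac{\bD\bN(\bH(\theta(1-y),\lambda))}{(1-y)^{2-2\beta}}\,\dd y^\beta,
\end{equation}
where $\theta,\lambda>0$, has exactly one solution. If
$R(t)/N\to1/r\in(0,\infty)$, then, for $\lambda_1,\lambda_2>0$,
\begin{multline*}
\EN\exp\Big\{-\lambda_1\frac{\mu_2(t)Z_1(t)}{\mu_1R(t)}
-\lambda_2\frac{Z_2(t)}{R(t)}\Big\}\\
\to\exp\Big\{-r\lambda_1H_2\Big(\lambda_1^{1/(2\beta-1)},
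\lambda_2\lambda_1^{-\beta/(2\beta-1)}\Big)\Big\}.
\end{multline*}
\end{theorem}

\subsection{Final evolutionary stages}

\begin{theorem}\label{T7}
Let $\beta<1$ and $B>0$. Let $\psi$ be a positive function with $\psi(t)\to0$,
$\psi(t)R(t)\to\infty$, $N\psi(t)/\mu_2(t)\to0$ and
\[
N\sqrt{u_2v_2\psi(t)\Gb_2(t)/B}\to r\in(0,\infty).
\]
Then
\[
\EN e^{-\lambda u_2\psi(t)Z_2(t)}\to e^{-ru_2\sqrt\lambda},\qquad\lambda>0.
\]
If in addition $\mu_2(t)/N\to\infty$, then
$\EN[e^{-\lambda u_2\psi(t)Z_2(t)};Z_1(t)=0]$ has the same limit.
\end{theorem}

\subsection{Summary of the results}

These statements contain Theorems 1 and 3--7 and Corollary 2 of \cite{VIT},
including the cases $\beta=1/2$, $\beta=1$ and $\mu_2<\infty$ treated there.
Arithmetic life-lengths are allowed, and some redundant assumptions have been
left out. Theorem \ref{T7} is more general than its original, in which $\psi$
must also be monotone and regularly varying. We do not address the cases left
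open in \cite{VIT}.

\section{Auxiliary results}\label{S3}

We use freely the uniform convergence theorem for regularly varying functions
and Karamata's theorem \cite[Section 1.5]{BGT}. By the latter, a locally
bounded $g$ which varies regularly with index $-\alpha>-1$ satisfies
\[
\sum_{0\le j\le t}g(j)\sim\int_0^tg(w)\dd w\sim\frac{tg(t)}{1-\alpha}.
\]

\noindent\textbf{Strong renewal theorem.} \textit{Let $K$ be a probability
measure on $[0,\infty)$ whose tail $\overline K$ varies regularly with index
$-\beta$, $\beta\in(0,1]$. If $\beta\le1/2$, suppose that
$K(t,t+1]=O(\overline K(t)/t)$. Let $\Delta$ be the span of $K$ if $K$ is
arithmetic, and any positive number otherwise. Then $V:=\sum_{n\ge0}K^{*n}$
satisfies}
\[
V(t,t+\Delta]\sim\Delta\beta\Gamma_\beta\Big/\int_0^t\overline K(w)\dd w .
\]

For a finite mean this is the classical renewal theorem
\cite[Section XI.1]{F}. For an infinite mean it is proved in \cite{GL,E} when
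$\beta>1/2$ and in \cite{D,VT14} when $\beta\le1/2$; see also
\cite[Sections 1.2--1.4]{CD}. (An atom of $K$ at zero multiplies both sides by
the same factor.)

We shall apply the theorem to
\[
K:=m_{22}G_2+m_{12}m_{21}G_2*A,\qquad\text{where}\quad
A:=\sum_{n\ge1}m_{11}^{n-1}G_1^{*n},
\]
and from now on $V$ and $\Delta$ refer to this $K$. The measure $A$ has mass
$1/(1-m_{11})$ and first moment $\mu_1/(1-m_{11})^2$. By \eqref{crit}, $K$ is
therefore a probability measure with mean $\mu_2/\kappa$. It dominates positive
multiples of $G_1*G_2$ and of at least one of $G_2$ and $G_1^{*2}*G_2$. Hence,
if $K$ is arithmetic, both $G_1$ and $G_2$ are concentrated on
$\Delta\mathbb{Z}$.

Put $\bG:=\mathrm{diag}(G_1,G_2)$,
$\overline{\bG}:=\mathrm{diag}(\Gb_1,\Gb_2)$ and
$\bW:=\sum_{n\ge0}(\bG\bM)^{*n}*\bG$. For a function $\bz$ we write
$\bW*\bz(t):=\int_{[0,t]}\bW(\dd w)\bz(t-w)$.

\begin{lemma}\label{L8}
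We have $\mu_2(t)\bW(t,t+\Delta]\to\Delta\beta\Gamma_\beta\bD$ and
$\bW[0,t]\sim\Gamma_\beta R(t)\bD$.
\end{lemma}

\noindent\textbf{Proof.} First,
$A(t,\infty)\le\sum_nm_{11}^{n-1}n\Gb_1(t/n)=O(t^{-2})$. So each of the
measures $K$, $G_2$, $G_2*A$ and $G_2*A*A$ has the form $E=G_2*L$, where $L$
has finite mass $|L|$ and tail $O(t^{-2})$. For $0<\delta<1$,
\begin{gather*}
|L|\Gb_2(t)\le E(t,\infty)\le|L|\Gb_2((1-\delta)t)+L(\delta t,\infty),\\
E(t,t+1]\le|L|\sup_{t/2\le y\le t}G_2(y,y+1]+L(t/2,\infty).
\end{gather*}
Hence $E(t,\infty)\sim|L|\Gb_2(t)$, and $E(t,t+1]=O(\Gb_2(t)/t)$ if
$\beta\le1/2$. In particular, the strong renewal theorem applies to $K$, and
$\int_0^t\overline K(w)\dd w\sim\mu_2(t)/\kappa$. Thus
$\mu_2(t)V(t,t+\Delta]\to\kappa\Delta\beta\Gamma_\beta$. It follows that
$V(x,x+\Delta]$ is bounded in $x$ and that $V[0,t]=O(R(t))$.

We claim that each $E$ above satisfies
\begin{equation}\label{VE}
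\mu_2(t)\,(V*E)(t,t+\Delta]=\mu_2(t)\int V(t-y,t-y+\Delta]\,E(\dd y)
\to\kappa\Delta\beta\Gamma_\beta|L| .
\end{equation}
The range $y\le t/2$ gives this limit by dominated convergence. If
$\beta>1/2$, the range $y>t/2$ contributes $O(\mu_2(t)\Gb_2(t))=o(1)$. If
$\beta\le1/2$, Fubini's theorem bounds its contribution by
\[
\mu_2(t)V[0,t+\Delta]\sup_{y\ge t/2}E(y,y+\Delta]=O(\Gb_2(t))=o(1).
\]

The entry $W_{ij}$ is the sum of
$m_{i_0i_1}\cdots m_{i_{n-1}i_n}G_{i_0}*\dots*G_{i_n}$ over all sequences of
types with $i_0=i$ and $i_n=j$. Cutting each sequence at its visits to the
second type, we get
\begin{gather*}
W_{22}=V*G_2,\qquad W_{12}=m_{12}W_{22}*A,\qquad W_{21}=m_{21}W_{22}*A,\\
W_{11}=A+m_{12}m_{21}W_{22}*A*A .
\end{gather*}
Since $\mu_2(t)A(t,\infty)\to0$, the first assertion follows from \eqref{VE}.
Summation and Karamata's theorem give the second.\eop

\begin{lemma}\label{L9}
Let $g:[0,\infty)\to[0,\infty)$ be non-increasing.

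{\rm(a)} For all large $t$, all integers $k\in[0,t/4]$ and all $b\in[k,t]$,
\[
\mu_2(t)\Big\|\int_{k\le t-w\le b}g(t-w)\bW(\dd w)\Big\|
\le C\sum_{k\le j\le b}g(j).
\]

{\rm(b)} Suppose that $g$ is integrable, $\|\bz_t\|\le g$ on $[0,t]$, and
$\bz_t\to\bz$ uniformly. Let $\bz$ be right-continuous with left limits and, in
the arithmetic case, constant on each $[j\Delta,(j+1)\Delta)$. Then
\[
\mu_2(t)\,\bW*\bz_t(t)\to\beta\Gamma_\beta\bD\int_0^\infty\bz(w)\dd w .
\]
\end{lemma}

\noindent\textbf{Proof.} (a) By Lemma \ref{L8},
$\mu_2(t)\|\bW(t-j-1,t-j]\|\le C$ for $0\le j\le t/2$. This settles the range
$t-w\le t/2$. The remaining range is empty unless $b>t/2$, and then it
contributes at most
\[
\mu_2(t)\|\bW[0,t]\|\,g(t/2)\le Ctg(t/2)\le C\sum_{t/4\le j\le t/2}g(j).
\]

(b) Let $c$ be a multiple of $\Delta$. On $[0,c)$ the function $\bz$ is a
uniform limit of right-continuous step functions; in the arithmetic case it is
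itself a step function with steps of length $\Delta$. So, by Lemma \ref{L8},
the contribution of the range $t-w<c$ tends to
$\beta\Gamma_\beta\bD\int_0^c\bz(w)\dd w$. By (a), the rest is at most
$C\sum_{j\ge\lfloor c\rfloor}g(j)$ in norm. Let $c\to\infty$.\eop

Equation \eqref{basic} reads
$\bQ=\overline{\bG}\ba+\bG*(\bM\bQ-\bPhi(\bQ))$. Since $\bQ$ is bounded and
$\bW$ is locally finite, iteration gives
\begin{equation}\label{ren}
\bQ(t;\ba)=\bP(t)\ba-\bW*\bPhi(\bQ(\cdot\,;\ba))(t),\qquad
\bP:=\overline{\bG}+\bW*(\bM\overline{\bG}).
\end{equation}
The same iteration, applied to $\bu=\overline{\bG}\bu+\bG*(\bM\bu)$, shows that
$\bP(t)\bu=\bu$. In particular, the non-negative matrix $\bP(t)$ is bounded.

\begin{lemma}\label{L10}
For $i=1,2$,
\begin{equation}\label{means}
\mu_2(t)P_{i1}(t)\to\mu_1\beta\Gamma_\beta D_{i1},\qquad P_{i2}(t)\to D_{i2}.
\end{equation}
For $w\ge0$ and $\mathbf{0}\le\ba'\le\ba\le\mathbf{1}$,
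\begin{equation}\label{lip}
\|\bQ(w;\ba)-\bQ(w;\ba')\|\le C\big((a_1-a_1')\rho(w)+a_2-a_2'\big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} By \eqref{crit}, $\bD\bM=\bD$. Lemma \ref{L9}(b),
applied to the first column of $\bM\overline{\bG}$, now gives the first limit.
The second follows from $\bP(t)\bu=\bu$, because \eqref{crit} implies
$D_{i1}u_1\mu_1/\mu_2+D_{i2}u_2=u_i$. Both $\bQ(w;\cdot)$ and $\bPhi$ are
non-decreasing, so \eqref{ren} gives
\[
\mathbf{0}\le\bQ(w;\ba)-\bQ(w;\ba')\le\bP(w)(\ba-\ba'),
\]
and \eqref{lip} follows.\eop

With $\ba'=\mathbf{0}$, inequality \eqref{lip} bounds $\bQ$ itself. For
instance,
\begin{equation}\label{absent}
\mathbb{P}^{(N)}(Z_1(t)>0)\le NQ_2(t;(1,0))\le CN/\mu_2(t).
\end{equation}
Consequently, when $\mu_2(t)/N\to\infty$, inserting the event $\{Z_1(t)=0\}$
does not change the limits in Theorems \ref{T4}, \ref{T5} and \ref{T7}. We need
not consider this event again.

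\section{Proofs for the early evolutionary stages}\label{S4}

\subsection{Proofs of Theorem \ref{T1}, Corollary \ref{C2} and
Theorem \ref{T4}}

Take $\ba=(1-e^{-\lambda_1\mu_2(t)/N},1-e^{-\lambda_2/N})$. By \eqref{phi} and
\eqref{lip}, $\|\bPhi(\bQ(w;\ba))\|\le C(a_1^2\rho^2(w)+a_2^2)$. Hence
\eqref{ren} and Lemma \ref{L9}(a) give
\begin{equation}\label{err}
N\|\bQ(t;\ba)-\bP(t)\ba\|\le
C\Big(\lambda_1^2\frac{\mu_2(t)J(t)}N+\lambda_2^2\frac{R(t)}N\Big).
\end{equation}
If $\beta<1/2$, then $J$ is bounded. If $\beta>1/2$, then
$\mu_2(t)J(t)=O(R(t))$ by Karamata's theorem. So the right-hand side of
\eqref{err} tends to zero in every case of Theorem \ref{T1}. By \eqref{means},
\[
N\bP(t)\ba\to\bD(\mu_1\beta\Gamma_\beta\lambda_1,\lambda_2),
\]
and \eqref{power} yields the theorem. For $\lambda_1=0$ the argument uses only
$R(t)/N\to0$. This proves Corollary \ref{C2}, and hence Theorem \ref{T4}.\eop

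\subsection{Proof of Theorem \ref{T3}}

Take $\ba=(1-s,1-e^{-\lambda/N})$, and put
\[
\bz_t(w):=\bPhi(\bQ(w;\ba)),\qquad\bz(w):=\bPhi(\bQ(w;(1-s,0))).
\]
By \eqref{lip}, $\|\bz_t-\bz\|\le C/N$. Since $1/N\le C\rho(t)$, relations
\eqref{phi} and \eqref{lip} also give $\|\bz_t\|\le C\rho^2$ on $[0,t]$, and
$\rho^2$ is integrable. The paths of $\mathbf{Z}$ are right-continuous with
left limits, and in the arithmetic case they jump only on $\Delta\mathbb{Z}$.
By bounded convergence, $\bz$ inherits these properties. Lemma \ref{L9}(b)
thus gives $N\,\bW*\bz_t(t)\to r\mathbf{O}(s)$. By \eqref{ren} and
\eqref{means},
\[
N\bQ(t;\ba)\to\bD\big(r\mu_1\beta\Gamma_\beta(1-s),\lambda\big)-r\mathbf{O}(s),
\]
and it remains to apply \eqref{power}.\eop

\section{Proofs for the intermediate evolutionary stages}\label{S5}

\subsection{A common limit equation}

Fix $\lambda_1,\lambda_2\ge0$, with $\lambda_1=0$ if $\beta\le1/2$. For $x>0$
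put
\[
\bp(x):=\bD(\beta\Gamma_\beta\lambda_1x^{\beta-1},\lambda_2),\qquad
\mathcal{T}\bq(x):=\Gamma_\beta\int_0^x\bD\bN(\bq(x-y))\,\dd y^\beta .
\]

\begin{lemma}\label{L11}
The equation $\bq=\bp-\mathcal{T}\bq$ has exactly one solution
$\bq(x)=\bq(x;\lambda_1,\lambda_2)$ on $(0,\infty)$. If
\[
a_1=(1+o(1))\frac{\lambda_1\mu_2(t)}{\mu_1R(t)},\qquad
a_2=(1+o(1))\frac{\lambda_2}{R(t)},
\]
then $R(t)\bQ(t;\ba)\to\bq(1)$.
\end{lemma}

We shall use a familiar form of Fatou's lemma. Let finite measures $\nu_n$ on a
compact interval converge weakly to $\nu\ne0$. Let $\phi_n$ and $\phi$ be
uniformly bounded Borel functions such that $\liminf\phi_n(y_n)\ge\phi(y)$
whenever $y_n\to y$. Then
\begin{equation}\label{fatou}
\liminf\int\phi_n\,\dd\nu_n\ge\int\phi\,\dd\nu .
\end{equation}
Indeed, the normalized measures are the laws of random variables $Y_n\to Y$
a.s., and the ordinary Fatou lemma applies to $\phi_n(Y_n)$.

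\medskip\noindent\textbf{Proof of Lemma \ref{L11}.} Choose any $\ba$ as in the
statement. This is possible because the prescribed values tend to zero. Put
$\bq_t(x):=R(t)\bQ(tx;\ba)$ and, for $x>0$,
\[
\bq^+(x):=\limsup_{t\to\infty,\ x'\to x}\bq_t(x'),\qquad
\bq^-(x):=\liminf_{t\to\infty,\ x'\to x}\bq_t(x').
\]
These functions are semicontinuous, hence Borel. Define a matrix measure by
$\nu_t[0,y]:=\bW[0,ty]/R(t)$. By Lemma \ref{L8},
$\nu_t[0,y]\to\Gamma_\beta y^\beta\bD$. Equation \eqref{ren} becomes
\begin{equation}\label{scaled}
\bq_t(x')=R(t)\bP(tx')\ba-\int_{[0,x']}\nu_t(\dd y)\,
R^2(t)\bPhi\Big(\frac{\bq_t(x'-y)}{R(t)}\Big).
\end{equation}
By \eqref{means}, the first term on the right tends to $\bp(x)$ as
$t\to\infty$ and $x'\to x$. In particular,
$\mathbf{0}\le\bq^-\le\bq^+\le\bp$.

Let $g:=1$ and $\alpha:=0$ if $\lambda_1=0$. Otherwise let $g:=\rho$ and
$\alpha:=1-\beta$. In both cases $g$ is non-increasing and varies regularly
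with index $-\alpha$, and $\alpha<\min(1/2,\beta)$. Fix $X>1$. By \eqref{lip},
for large $t$,
\begin{equation}\label{apriori}
\|\bq_t(x)\|\le C\frac{g(tx)}{g(t)}\quad(0\le x\le2X).
\end{equation}
Also, $\|\bp(x)\|\le Cx^{-\alpha}$ on $(0,X]$, so $\mathcal{T}\bp$ is finite.

Fix $x\in(0,X]$ and $\delta\in(0,x/3)$, and let $|x'-x|\le\delta/2$. Split the
integral in \eqref{scaled} at $y=x-\delta$. For $y>x-\delta$ we have
$x'-y\le2\delta$. By \eqref{phi}, \eqref{apriori} and Lemma \ref{L9}(a) at time
$tx'$, this part has norm at most
\[
\frac{C}{R(t)g^2(t)\mu_2(tx')}\sum_{0\le j\le2\delta t}g^2(j)
\le C_x\delta^{1-2\alpha}
\]
for large $t$, where $C_x$ does not depend on $\delta$. For $y\le x-\delta$ the
values $\bq_t(x'-y)$ are uniformly bounded, so the integrand equals
$\bN(\bq_t(x'-y))+o(1)$ uniformly. The map $\bN$ is continuous and
non-decreasing on $[0,\infty)^2$. Apply \eqref{fatou} entrywise to this
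integrand and to its negative, and then let $\delta\downarrow0$. The result is
\begin{equation}\label{pair}
\bq^+\le\bp-\mathcal{T}\bq^-,\qquad\bq^-\ge\bp-\mathcal{T}\bq^+ .
\end{equation}

Put $d:=\|\bq^+-\bq^-\|$. Since
$\|\bN(\bx)-\bN(\bx')\|\le C(\|\bx\|+\|\bx'\|)\|\bx-\bx'\|$, subtraction in
\eqref{pair} shows that, on $(0,X]$,
\begin{equation}\label{gron}
d(x)\le Cx^{-\alpha},\qquad
d(x)\le C\int_0^x(x-y)^{\beta-1}y^{-\alpha}d(y)\,\dd y .
\end{equation}
Substituting a bound $d(x)\le cx^\gamma$ with $\gamma\ge-\alpha$ into the
integral multiplies that bound by
\[
Cx^{\beta-\alpha}\int_0^1(1-y)^{\beta-1}y^{\gamma-\alpha}\dd y<\infty .
\]
Start from $\gamma=-\alpha$ and repeat. Each step increases $\gamma$ by
$\beta-\alpha>0$, so these factors tend to zero. Hence $d=0$ on $(0,X]$, and
$X$ was arbitrary.

Thus $\bq_t$ converges to $\bq:=\bq^+=\bq^-$, which is continuous and solves
the equation by \eqref{pair}. Any two solutions lie between $\mathbf{0}$ and
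$\bp$. The norm of their difference therefore satisfies \eqref{gron} and
vanishes.\eop

\subsection{Proofs of Theorems \ref{T5} and \ref{T6}}

Only changes of variables remain. For $c>0$,
\begin{equation}\label{scal}
c^\beta\bq(cx;\lambda_1,\lambda_2)=\bq(x;c^{2\beta-1}\lambda_1,c^\beta\lambda_2),
\end{equation}
because both sides solve the same equation.

Set $\bOm(\lambda):=\bq(1;0,\lambda)$. By \eqref{scal},
$\bq(x;0,\lambda)=x^{-\beta}\bOm(\lambda x^\beta)$, so the equation of
Lemma \ref{L11} at $x=1$ is \eqref{omega}. Conversely, if $\bOm$ is any
solution of \eqref{omega}, then $x^{-\beta}\bOm(x^\beta)$ solves the equation
of the lemma with parameters $(0,1)$. This gives uniqueness. For
$\ba=(0,1-e^{-\lambda r/N})$ the lemma yields
$NQ_2(t;\ba)\to r\Omega_2(\lambda)$. Theorem \ref{T5} now follows from
\eqref{power}.

Let $\beta>1/2$. For each $\lambda$, the substitution
$\bH(\theta,\lambda)=\theta^{1-\beta}\bq(\theta)$ turns \eqref{Heq} into the
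equation of the lemma with parameters $(1,\lambda)$. So $\bH$ exists and is
unique. For $\theta=\lambda_1^{1/(2\beta-1)}$, relation \eqref{scal} gives
\[
\bq(1;\lambda_1,\lambda_2)=\theta^\beta\bq(\theta;1,\lambda_2\theta^{-\beta})
=\lambda_1\bH(\theta,\lambda_2\theta^{-\beta}).
\]
Since $\mu_2(t)/R(t)\to0$, the lemma applies to
\[
\ba=\big(1-e^{-\lambda_1\mu_2(t)/(\mu_1R(t))},\,1-e^{-\lambda_2/R(t)}\big).
\]
It gives $NQ_2(t;\ba)\to rq_2(1;\lambda_1,\lambda_2)$, and \eqref{power} yields
Theorem \ref{T6}.\eop

\section{Proofs for the final evolutionary stages}\label{S6}

\begin{lemma}\label{L12}
Let $\beta<1$ and $B>0$. If $\varepsilon=\varepsilon(t)\to0$ and
$\varepsilon R(t)\to\infty$, then
\[
\bQ(t;\varepsilon\bu)\sim\bu\sqrt{u_2v_2\varepsilon\Gb_2(t)/B}.
\]
\end{lemma}

\noindent\textbf{Proof.} Write $\bQ(w):=\bQ(w;\varepsilon\bu)$ and
$\eta_i(w):=h_i(\bQ(w))$. Here $\varepsilon$ depends on $t$ but not on $w$.

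We first check that $\bQ(w)$ is non-increasing and at most $\varepsilon\bu$.
Let $\bQ^{(n)}$ be the same function for the process in which the particles of
generation $n$ never die. Then $\bQ^{(0)}=\varepsilon\bu$ and
\[
Q_i^{(n+1)}(w)=\varepsilon u_i-\int_{[0,w]}
\big(\varepsilon u_i-h_i(\bQ^{(n)}(w-y))\big)G_i(\dd y).
\]
Since $\bh(\varepsilon\bu)\le\varepsilon\bM\bu=\varepsilon\bu$, every
$\bQ^{(n)}$ has both properties, by induction. Only finitely many particles are
born by time $w$, so $\bQ^{(n)}(w)\to\bQ(w)$, and the claim follows. Hence
$\eta_i$ is also non-increasing and at most $\varepsilon u_i$.

Bounding the integrand in \eqref{basic} from below, and then integrating
\eqref{basic} over $[0,t]$, we obtain the two inequalities
\begin{gather}
Q_i(w)-\eta_i(w)\ge(\varepsilon u_i-\eta_i(w))\Gb_i(w)\ge0,\label{low}\\
\int_0^t(Q_i(w)-\eta_i(w))\,\dd w\le\varepsilon u_i\mu_i(t).\label{up}
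\end{gather}
Consider
\[
\varphi(w):=\sum_{i=1}^2v_i(Q_i(w)-\eta_i(w))=\bv\bPhi(\bQ(w)),
\]
where we used $\bv\bM=\bv$. The second expression shows that $\varphi$ is
non-increasing.

By \eqref{low}, $\bM\bQ-\bQ\le\bPhi(\bQ)$. By \eqref{crit}, the components of
$\bM\bQ-\bQ$ are
\[
m_{12}u_2\Big(\frac{Q_2}{u_2}-\frac{Q_1}{u_1}\Big)\quad\text{and}\quad
m_{21}u_1\Big(\frac{Q_1}{u_1}-\frac{Q_2}{u_2}\Big).
\]
Therefore $|Q_1/u_1-Q_2/u_2|\le C\|\bQ\|^2$. Since
$\bQ\le\varepsilon\bu\to\mathbf{0}$, relation \eqref{phi} gives
\begin{equation}\label{square}
\varphi(w)\sim B\,(Q_i(w)/u_i)^2,\qquad i=1,2,
\end{equation}
uniformly in $w$ as $t\to\infty$.

Put $\varphi_t(x):=\varphi(tx)/(u_2v_2\varepsilon\Gb_2(t))$. We have
$\mu_1<\infty$ and $\mu_2(t)\sim t\Gb_2(t)/(1-\beta)\to\infty$, so \eqref{up}
implies
\begin{equation}\label{mass}
\limsup_{t\to\infty}\int_0^1\varphi_t(x)\dd x\le\frac1{1-\beta}
=\int_0^1x^{-\beta}\dd x .
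\end{equation}
For fixed $x\in(0,1]$, monotonicity and \eqref{up} give
$\varphi(tx)\le C\varepsilon/(xR(t))=o(\varepsilon^2)$. By \eqref{square},
$\|\bQ(tx)\|=o(\varepsilon)$, and so $\eta_2(tx)=o(\varepsilon)$. Now
\eqref{low} yields
\begin{equation}\label{point}
\liminf_{t\to\infty}\varphi_t(x)\ge x^{-\beta},\qquad0<x\le1 .
\end{equation}
Let $0<c<1$. By Fatou's lemma,
$\liminf\int_0^c\varphi_t(x)\dd x\ge\int_0^cx^{-\beta}\dd x$. Subtracting this
from \eqref{mass} and using monotonicity, we find
\[
(1-c)\limsup_{t\to\infty}\varphi_t(1)
\le\limsup_{t\to\infty}\int_c^1\varphi_t(x)\dd x\le\int_c^1x^{-\beta}\dd x .
\]
Divide by $1-c$ and let $c\uparrow1$. Together with \eqref{point} this shows
that $\varphi_t(1)\to1$. In view of \eqref{square}, the lemma follows.\eop

\noindent\textbf{Proof of Theorem \ref{T7}.} Take
$\varepsilon:=(1-e^{-\lambda u_2\psi(t)})/u_2\sim\lambda\psi(t)$. By
Lemma \ref{L12}, $NQ_2(t;\varepsilon\bu)\to ru_2\sqrt\lambda$. By \eqref{lip},
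\[
N\|\bQ(t;\varepsilon\bu)-\bQ(t;(0,\varepsilon u_2))\|
\le CN\psi(t)/\mu_2(t)\to0 .
\]
Applying \eqref{power} with $\ba=(0,\varepsilon u_2)$ finishes the proof.\eop

\begin{thebibliography}{99}

\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of
deterministic optimal stopping time problems, \textit{RAIRO Mod\'el. Math.
Anal. Num\'er.} \textbf{21} (1987), 557--579.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \textit{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong
renewal theorem, \textit{Electron. J. Probab.} \textbf{24} (2019), no. 72,
1--48.

\bibitem{D} R. A. Doney, One-sided local large deviation and renewal theorems
in the case of infinite mean, \textit{Probab. Theory Related Fields}
\textbf{107} (1997), 451--465.

\bibitem{E} K. B. Erickson, Strong renewal theorems with infinite mean,
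\textit{Trans. Amer. Math. Soc.} \textbf{151} (1970), 263--291.

\bibitem{F} W. Feller, \textit{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with
infinite mean, \textit{Comment. Math. Helv.} \textbf{37} (1962/63), 221--234.

\bibitem{H} D. Henry, \textit{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{RM} J. H. Ram\'{\i}rez-Gonz\'alez and F. P. Machado, Convergence of a
critical multitype branching particle system with mixed finite and infinite
mean lifetimes, arXiv:2606.11511 (2026).

\bibitem{TVI} V. A. Topchii, V. A. Vatutin and A. M. Iksanov, Evolution of a
two-type Bellman--Harris process generated by a large number of particles,
\textit{Pliska Stud. Math. Bulgar.} \textbf{24} (2015), 89--98.

\bibitem{V79} V. A. Vatutin, Discrete limit distributions of the number of
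particles in multitype age-dependent branching processes, \textit{Theory
Probab. Appl.} \textbf{24} (1980), 509--520.

\bibitem{VIT} V. Vatutin, A. Iksanov and V. Topchii, A two-type
Bellman--Harris process initiated by a large number of particles,
arXiv:1311.1060 (2013).

\bibitem{VT13} V. A. Vatutin and V. A. Topchii, Critical Bellman--Harris
branching processes with long-living particles, \textit{Trudy Mat. Inst.
Steklova} \textbf{282} (2013), 257--287.

\bibitem{VT14} V. A. Vatutin and V. A. Topchii, A key renewal theorem for heavy
tail distributions with $\beta\in(0,0.5]$, \textit{Theory Probab. Appl.}
\textbf{58} (2014), 333--342.

\end{thebibliography}

\end{document}
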